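\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kaz}{\mathcal K}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\Rib}{\operatorname{Rib}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of the Kazarian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A list $\tau$ of stable singularities of maps of positive codimension $k$
determines two spaces:

1) Kazarian's space $\Kaz_\tau$, which consists of the jets of the allowed
germs and carries a virtual vector bundle $\nu^k$;

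2) the space $X_\tau$, which classifies cobordisms of maps having only the
allowed singularities.

Sz\H{u}cs proved that $X_\tau\cong\Omega^\infty S^\infty T\nu^k$ and deduced
Kazarian's conjecture on the rational homotopy type of $X_\tau$. We give a
short proof of both statements. It needs no $h$-principle, no compression
theorem, no global normal forms and no induction on the singularities. Its main
step is an explicit shear built from a partition of unity.
\end{abstract}

\maketitle

The maps we study have a fixed codimension $k>0$, and their singularities are
stable and belong to a given list $\tau$. The main theorem of Sz\H{u}cs's paper
\cite{Sz} describes the classifying space for cobordisms of these $\tau$-maps.
With the notation $\Gamma=\Omega^\infty S^\infty$ it says that
\[
X_\tau\cong\Gamma T\nu^k
\qquad\text{and}\qquad
X_\tau\cong_\Q\Gamma S^k(\Kaz_\tau^+).
\]
The second formula was conjectured by Kazarian, and the first is its integral
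refinement. We reprove both (Theorem~\ref{main}), for finite and infinite lists
$\tau$ and for compact and non-compact target manifolds $P$. There are two
steps.

\begin{enumerate}[\indent a)]
\item A map of $P$ into $\Gamma T\nu^k$ gives a $\tau$-map of a thickened
manifold, $M\times[-1,1]^N\to P\times\R^N$. For large $N$ nothing is lost in
this passage.
\item Such a map can be deformed through $\tau$-maps until opposite faces of
the cube lie on opposite sides of the corresponding coordinate hyperplane. A
generic slice near $P\times\{0\}$ is then a $\tau$-map of a \emph{closed}
manifold into $P$.
\end{enumerate}

Getting rid of the extra $N$ dimensions is the real difficulty of the theorem.
Here it is done by formula \eqref{shear}, which does not refer to the
singularities at all. The results we quote are Mather's basic facts on stable
germs (Section~\ref{local}), transversality, the classical Pontrjagin--Thom
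theorem and standard homotopy theory.

\medskip
History: For immersions the theorem is due to Wells \cite{W}, who used
Smale--Hirsch theory. Eliashberg \cite{E} extended this method to other
differential relations. Rim\'anyi and Sz\H{u}cs \cite{RSz} constructed
classifying spaces from the symmetry groups and global normal forms of the
singularities. The proof in \cite{Sz} (see also the exposition \cite{Cs})
combines these normal forms with a stratified version of the Rourke--Sanderson
compression theorem \cite{RS}, and builds the spectrum one singularity at a
time. Ando \cite{A} and Sadykov \cite{Sa1} derived theorems of this type from
$h$-principles for contact invariant relations. Their results also cover
non-positive codimension, which ours does not. Sadykov developed a further
approach through deloopings and group completion \cite{Sa2,Sa3}.

Several ideas below are borrowed. Multiplying the target by $\R^N$ and then
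returning to it is the plan of \cite{W} and \cite{Sz}, and our ribbons are a
looser form of the framed $\tau$-maps of \cite{Sz}. Stabilising the germs of a
map by the normal bundle of its source is standard, see \cite{Sz,Sa2}. Changing
one coordinate function at a time is the scheme of Gromov and Eliashberg's
removal of singularities \cite{GE}. What is new, to our knowledge, is
Lemma~\ref{stretch} and the proof built on it.

\part{Preliminaries}

\section{Cobordism groups}

\begin{defi}
Consider smooth germs $(\R^m,0)\to(\R^{m+k},0)$, with $m$ arbitrary. Identify
left-right equivalent germs, and identify each germ $g$ with its suspension
$g\times\id_\R$. The resulting classes are called \emph{singularities}.

Let $\tau$ be a finite or countable set of stable singularities. A
\emph{$\tau$-germ} is a germ whose class is in $\tau$, and a \emph{$\tau$-map}
is a smooth map all of whose germs are $\tau$-germs. As usual, $\tau$ is assumed
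to be \emph{closed}: every $\tau$-germ has a representative that is a
$\tau$-map.
\end{defi}

\begin{defi}
Let $P^{n+k}$ be an oriented manifold without boundary, not necessarily compact.
Then $\Cob_\tau(P)$ is the set of cobordism classes of $\tau$-maps of closed
oriented $n$-manifolds into $P$. A cobordism is a $\tau$-map of a compact
oriented $(n+1)$-manifold into $P\times[0,1]$ that is a product over the
\emph{ends}, i.e.\ over $P\times([0,\delta)\cup(1-\delta,1])$ for some
$\delta>0$. Addition is given by disjoint union.
\end{defi}

\begin{rema}
We regard an orientation of the source as an orientation of the virtual normal
bundle of the map. In this form it passes to suspensions, deformations and
transverse preimages, so it will be left implicit in these constructions.
\end{rema}

\section{Local properties of $\tau$-maps}\label{local}

An \emph{unfolding} of a germ $g_0$ is a germ of the form
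$(x,a)\mapsto(g_a(x),a)$. We use three facts from Mather's theory \cite{M}; see
also \cite[Chapter III]{GWPL}.

\begin{enumerate}[(M1)]
\item Every stable singularity $\eta$ has a representative $\eta^0$, its
\emph{root}, with the following properties. Each germ of class $\eta$ is
left-right equivalent to some $\eta^0\times\id_{\R^u}$, and near the origin the
points of class $\eta$ of this map form the set $\{0\}\times\R^u$.
\item Every unfolding of a stable germ $g_0$ can be brought to the form
$g_0\times\id$ by coordinate changes that preserve the parameter.
\item For germs into $\R^p$, stability is an open condition on the $(p+1)$-jet.
A stable germ is left-right equivalent to every germ with the same $(p+1)$-jet.
\end{enumerate}

By (M1) the source of a $\tau$-map is a union of countably many submanifolds,
its \emph{strata}, one for each $\eta\in\tau$.

\begin{lem}\label{loc}\
\begin{enumerate}[\indent a)]
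\item An unfolding of a $\tau$-germ is a $\tau$-germ.
\item Let $K>m+k$. Being a $\tau$-germ $(\R^m,0)\to(\R^{m+k},0)$ is an open
condition on the $K$-jet. Hence, on a compact domain, every map sufficiently
$C^\infty$-close to a $\tau$-map is homotopic to it through $\tau$-maps.
\item Let $F\colon W\to Q$ be a $\tau$-map, transverse to a submanifold
$S\subset Q$ at $w\in F^{-1}(S)$. The germ of $F^{-1}(S)\to S$ at $w$ is a
$\tau$-germ if and only if the restriction of $F$ to the stratum through $w$ is
transverse to $S$ at $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Part a) follows from (M2).

b) By (M3) the condition depends only on the $K$-jet. Let $g$ be a $\tau$-germ,
and let $a$ run over the polynomial maps of degree at most $K$ with $a(0)=0$.
The unfolding $(x,a)\mapsto(g(x)+a(x),a)$ is a $\tau$-map near the origin, by a)
and because $\tau$ is closed. For small $a$ the germ $g+a$ is stable by (M3). By
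(M2) it has the same class as this unfolding has at $(0,a)$.

c) Write $F(x,z)=(\eta^0(x),z)$ as in (M1), with coordinates $(y,z)$ in the
target. If $S$ is transverse to $\{0\}\times\R^u$, we can split $z=(z',z'')$ so
that $S$ is a graph $z''=\zeta(y,z')$. Then $F^{-1}(S)$ is the graph
$z''=\zeta(\eta^0(x),z')$. In the coordinates $(x,z')$ and $(y,z')$ the
restricted map is $\eta^0\times\id$.

Conversely, $F$ is an unfolding of the restricted germ, with local equations of
$S$ as parameters. If that germ is stable, (M2) shows that the stratum through
$w$ maps submersively to the parameter space.
\end{proof}

\subsection*{Pulling back}
Let $f\colon M\to P$ be a $\tau$-map, and let $g\colon P'\to P$ be a proper map
transverse to the restriction of $f$ to every stratum. Apply Lemma~\ref{loc}\,c)
to $\id_{P'}\times f$ and the graph of $g$. It shows that $P'\times_PM\to P'$ is
a $\tau$-map. There are only countably many strata, so the transversality
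theorem puts any proper map in this position, and also any proper homotopy
between two such maps. Thus $\Cob_\tau$ is a contravariant functor on oriented
manifolds and proper homotopy classes of maps. The word \emph{natural} will
refer to these pull-backs.

We write $P^\bullet$ for the one-point compactification of $P$, so that
$P^\bullet=P^+$ is $P$ with a disjoint base point if $P$ is compact. Square
brackets denote pointed homotopy classes.

\begin{defi}\label{X}
A \emph{classifying space} $X_\tau$ is an $H$-space, homotopy equivalent to a CW
complex, with natural bijections $\Cob_\tau(P)\cong[P^\bullet,X_\tau]$ for all
closed oriented $P$.
\end{defi}

The space considered in \cite{Sz} has this property. We shall not assume that
such a space exists.

\part{Kazarian's space}

\section{The space and its Thom spectrum}

\begin{defi}
Let $\Kaz_\tau(N)$ be the space of pairs $(E,\phi)$, where $E$ is a fibre of the
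universal bundle over $BSO(N+k)$, and $\phi\colon(\R^N,0)\to(E,0)$ is a
polynomial $\tau$-germ of degree at most $N+k+1$. Let $\gamma_N$ be the oriented
vector bundle whose fibre at $(E,\phi)$ is $E$.

The map $(E,\phi)\mapsto(E\oplus\R,\phi\times\id_\R)$ embeds $\Kaz_\tau(N)$ in
$\Kaz_\tau(N+1)$ and pulls $\gamma_{N+1}$ back to $\gamma_N\oplus\varepsilon^1$.
\emph{Kazarian's space} is $\Kaz_\tau=\varinjlim\Kaz_\tau(N)$, and $\nu^k$ is
the virtual bundle on it given by the differences $\gamma_N-\varepsilon^N$. The
Thom spaces $T\gamma_N$ form the spectrum $T\nu^k$, whose infinite loop space is
$\Gamma T\nu^k=\varinjlim\Omega^NT\gamma_N$.
\end{defi}

\begin{rema}
This is the definition by the Borel construction used in \cite{Sz}. The bound on
the degree does not matter as long as the $\tau$-germs are determined by their
jets of that order. Indeed, forgetting the higher terms is then a bundle map
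with affine fibres.
\end{rema}

\section{Kazarian submanifolds}

\begin{defi}
A \emph{Kazarian submanifold} of $Q^{n+k+N}$ is a compact submanifold
$M^n\subset Q$ without boundary, together with an orientation of its normal
bundle $\nu_M$ and a smooth family of $\tau$-germs
\[
\phi_x\colon(\R^N,0)\to(\nu_{M,x},0),\qquad x\in M.
\]
Cobordisms are submanifolds of $Q\times[0,1]$ with the same structure that are
products over the ends. For $Q=P\times\R^N$ the set of cobordism classes is
denoted by $\Sub_N(P)$. Replacing $\phi_x$ by $\phi_x\times\id_\R$ defines the
suspension $\Sub_N(P)\to\Sub_{N+1}(P)$.
\end{defi}

\begin{prop}\label{thom}
There is a natural bijection
$\varinjlim\Sub_N(P)\cong[P^\bullet,\Gamma T\nu^k]$.
\end{prop}

\begin{proof}
The Pontrjagin--Thom theorem (\cite{T}, \cite[Chapter II]{St}) identifies
$[Q^\bullet,T\gamma]$, for a vector bundle $\gamma$, with the cobordism classes
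of closed manifolds $M\subset Q$ equipped with a bundle map $\nu_M\to\gamma$.
The identification respects pull-backs and suspension.

A bundle map $\nu_M\to\gamma_N$ consists of a bundle map to the universal
oriented bundle and a family of polynomial $\tau$-germs. Up to a contractible
choice, the first of these is an orientation. By Lemma~\ref{loc}\,b) continuous
families can be smoothed, and any family of $\tau$-germs is linearly homotopic,
through $\tau$-germs, to its family of Taylor polynomials. Hence
\[
\Sub_N(P)\cong[(P\times\R^N)^\bullet,T\gamma_N]
=[P^\bullet,\Omega^NT\gamma_N].
\]
Since $P^\bullet$ is compact, we may pass to the limit.
\end{proof}

\part{Pontrjagin--Thom construction by stretching}

We compare both $\tau$-maps and Kazarian submanifolds with a third kind of
object.

\section{Definition of ribbons}

\begin{defi}
An \emph{$N$-ribbon} in $Q^{n+k+N}$ is a $\tau$-map $F\colon W^{n+N}\to Q$ of an
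oriented manifold, together with a closed manifold $M^n\subset W$ whose normal
bundle is framed. We call $M$ the \emph{core}. Ribbons that agree near their
cores are identified.

A cobordism of ribbons is a $\tau$-map into $Q\times[0,1]$ with a compact framed
core of dimension $n+1$, all the data being products over the ends. For
$Q=P\times\R^N$ the set of cobordism classes is denoted by $\Rib_N(P)$.
\end{defi}

Thus $\Rib_0(P)=\Cob_\tau(P)$. The map $F\times\id_{\R^L}$ with core
$M\times\{0\}$ defines the suspension $\Rib_N(P)\to\Rib_{N+L}(P)$. Ribbons are
pulled back in the same way as $\tau$-maps, the inducing map being made
transverse to the core as well. Pulling back along $g\times\id_{\R^N}$ makes
$\Rib_N$ a functor of $P$, and suspension is natural.

\begin{rema}\label{moves}
Two moves do not change the cobordism class of a ribbon.
\begin{enumerate}[\indent I.]
\item Deforming $F$ through maps $F_s$ that are $\tau$-maps near the core. The
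cobordism is $(w,s)\mapsto(F_s(w),s)$, which is a $\tau$-map by
Lemma~\ref{loc}\,a).
\item Replacing the core by one that is framed cobordant to it in $W$. The
cobordism is $F\times\id_{[0,1]}$, with the framed cobordism as its core.
\end{enumerate}
\end{rema}

\section{The Stretching Lemma}

Put $I=[-1,1]$, and let $t=(t_1,\dots,t_N)$ be the coordinates on $I^N$. Let $V$
be a compact manifold, and let $B$ be $P$ or $P\times[0,1]$, with
$\dim B=\dim V+k$.

\begin{defi}
A map $F=(f,h)\colon V\times I^N\to B\times\R^N$ is \emph{stretched} if, for
every $i$,
\[
t_ih_i>0\quad\text{on the two faces } t_i=\pm1 .
\]
It is \emph{stretched over} $C\subset B$ if these inequalities hold at the
points that $f$ maps into $C$.
\end{defi}

\begin{lem}[Stretching Lemma]\label{stretch}
Let $F\colon V\times I^N\to B\times\R^N$ be a $\tau$-map.
\begin{enumerate}[\indent a)]
\item If $V$ is closed and $B=P$, then $F$ is homotopic through $\tau$-maps to a
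stretched map.
\item {\rm(Relative version)} Let $B=P\times[0,1]$, and suppose that over the
ends $F$ is a product and is stretched. Then some stretched $\tau$-map agrees
with $F$ over smaller ends.
\end{enumerate}
\end{lem}

\begin{proof}
In case a) put $\mu\equiv1$ and $C=\emptyset$. In case b) let $C\subset B$ be
the union of two closed collars over which $F$ is stretched, and choose a smooth
$\mu\colon B\to[0,1]$ that is $1$ outside $C$ and $0$ on smaller collars.

We treat the coordinates $h_1,\dots,h_N$ in turn. Fix $i$ and write $F=(p,h_i)$,
where $p$ takes values in $Y=B\times\R^{N-1}$. Put $m=\dim Y$, and regard $\mu$
as a function on $Y$. Choose distinct numbers $a_0,\dots,a_m\in(-1,1)$ and
consider the walls
\[
H_j=\{t_i=a_j\}\subset V\times I^N,\qquad j=0,\dots,m .
\]
They are compact and pairwise disjoint, and $\dim H_j=m-k\le m-1$. So the
dimension of $H_0\times\dots\times H_m$ is at most $m^2-1$, while the diagonal
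of $Y^{m+1}$ has codimension $m^2$. By general position, an arbitrarily small
perturbation of $p$, trivial near $\partial V\times I^N$, gives
\[
p(H_0)\cap\dots\cap p(H_m)\cap\supp\mu=\emptyset .
\]
Such a perturbation is a homotopy through $\tau$-maps by Lemma~\ref{loc}\,b). By
compactness it preserves the inequalities over $C$, as well as those already
obtained for $h_1,\dots,h_{i-1}$.

Now the open sets $Y\setminus p(H_j)$ cover $\supp\mu$. A partition of unity
gives smooth functions $\chi_0,\dots,\chi_m$ on $Y$ with $\sum\chi_j=\mu$, such
that $\chi_j$ vanishes near $p(H_j)$. Put
\begin{equation}\label{shear}
b=\sum_{j=0}^m\sgn(t_i-a_j)\,(\chi_j\circ p),
\qquad F_s=(p,\;h_i+sb),\qquad s\ge0 .
\end{equation}
The $j$-th term vanishes near the wall on which its sign jumps. Hence near any
point $b=\beta\circ p$, where $\beta$ is a fixed signed sum of the $\chi_j$. So
$F_s$ is locally the composition of $F$ with the diffeomorphism
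\[
(y,z)\mapsto(y,z+s\beta(y))
\]
of $Y\times\R$. Therefore \emph{every $F_s$ is a $\tau$-map}.

On the faces $t_i=\pm1$ we have $b=\pm\mu\circ p$, and thus
\[
t_i(h_i+sb)=t_ih_i+s\,\mu\circ p .
\]
Take $s>\max|h_i|$. The right-hand side is positive where $\mu=1$ by the choice
of $s$, and where $\mu<1$ because $F$ is stretched over $C$. The shear changes
no other coordinate, and it changes nothing where $\mu=0$. After $N$ such steps
the map is stretched.
\end{proof}

\begin{rema}
The deformation \eqref{shear} comes from an isotopy of the target only locally
in the source. Different sheets of $F$ passing through one point may be sheared
in opposite directions. This is allowed because the definition of a $\tau$-map
restricts only its germs.
\end{rema}

\section{Ribbons and $\tau$-maps}

\begin{thm}\label{desusp}
The suspension $\Cob_\tau(P)\to\Rib_N(P)$ is a bijection for every $N$.
\end{thm}

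\begin{proof}
Let $F=(f,h)\colon V\times I^N\to B\times\R^N$ be a stretched $\tau$-map. By
Sard's theorem there are arbitrarily small $c\in\R^N$ that are regular values of
$h$ on every stratum. For such a $c$ the \emph{slice} $Z=h^{-1}(c)$ misses
$V\times\partial I^N$. So it is a compact manifold with boundary only over
$\partial B$, and $f|_Z$ is a $\tau$-map by Lemma~\ref{loc}\,c).

\emph{Surjectivity.} Given a ribbon, use the framing to identify a neighbourhood
of its core with $M\times I^N$. By Lemma~\ref{stretch}\,a) and move I we may
assume that $F=(f,h)$ is stretched. After a small translation of $h$ we may also
assume that $Z=h^{-1}(0)$ is a slice as above.

The linear homotopy from $t$ to $h$ has no zeros on $M\times\partial I^N$,
because on the faces $t_i=\pm1$ the $i$-th components of $t$ and $h$ have the
same sign. Make it transverse to $0$, keeping its ends fixed. Its zero set is
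then a framed cobordism from $M\times\{0\}$ to $Z$, where $Z$ is framed by $dh$.
By move II we may take $Z$ as the core.

Identify a neighbourhood of $Z$ with a neighbourhood of $Z\times\{0\}$ in
$Z\times\R^N$, in such a way that $h$ becomes the second projection. Then
$F(z,v)=(f(z,v),v)$. The maps
\[
(z,v)\mapsto(f(z,sv),v),\qquad 0\le s\le1,
\]
are unfoldings of $f|_Z$, hence $\tau$-maps near the core. By move I our ribbon
is cobordant to the suspension of $f|_Z$.

\emph{Injectivity.} Let $F=(f,h)$ be a cobordism between the suspensions of two
$\tau$-maps $f_0$ and $f_1$. Choose a tubular neighbourhood $V\times I^N$ of its
core that is the standard one over the ends. There $h$ is a positive multiple of
$t$, and $f$ does not depend on $t$. So Lemma~\ref{stretch}\,b) applies. A slice
of the resulting stretched map is a cobordism between $f_0$ and $f_1$.
\end{proof}

\section{Ribbons and Kazarian submanifolds}

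Let $(M,\phi)$ be a Kazarian submanifold of $Q$. Identify a tubular
neighbourhood of $M$ with a neighbourhood of the zero section of $\nu_M$, and
put
\begin{equation}\label{rho}
F(x,v)=\phi_x(v),\qquad (x,v)\in M\times\R^N\ \text{near }M\times\{0\}.
\end{equation}
In a local trivialisation of $\nu_M$ this is an unfolding of $\phi_x$. So $F$ is
a ribbon with core $M\times\{0\}$. The same formula applies to cobordisms, and
tubular neighbourhoods given over the ends can always be extended. We obtain
well-defined maps
\[
\rho\colon\Sub_N(P)\to\Rib_N(P)
\]
that commute with suspension.

They are also natural. A proper map $Q'\to Q$ can be deformed until it is
transverse to $M$ and is a vector bundle map between tubular neighbourhoods of
$M$ and of its preimage. Then it pulls \eqref{rho} back to the same formula for
the pulled back family of germs.

\begin{defi}
Let $F$ be a ribbon, or a cobordism of ribbons, with core $V$. A
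\emph{projection} for $F$ is a smooth map $\pi$ from a neighbourhood of $F(V)$
to $V$ such that, for all $x\in V$,
\begin{enumerate}[\indent (i)]
\item $\pi(F(x))=x$;
\item the restriction of $\pi\circ F$ to the stratum through $x$ is a submersion
at $x$.
\end{enumerate}
For a cobordism, $\pi$ is required to be a product over the ends.
\end{defi}

\begin{lem}\label{proj}
The ribbon \eqref{rho} has the bundle projection of $\nu_M$ as a projection.
Conversely, every ribbon with a projection has the form \eqref{rho}. If a
cobordism between two ribbons of the form \eqref{rho} has a projection extending
theirs, then the two Kazarian submanifolds are cobordant.
\end{lem}

\begin{proof}
Condition (i) implies that $F|_V$ is an embedding, and that the fibres of $\pi$
and of $\pi\circ F$ are normal discs of $F(V)$ and of $V$. Identify these discs
with neighbourhoods of $0$ in the normal spaces of $F(V)$ and in $\R^N$,
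respectively. We require the derivatives at the centres to be the canonical
isomorphism and the framing. These requirements are convex, so by a partition of
unity on $V$ such identifications exist and extend any given over the ends.

Now $F$ has the form \eqref{rho} for some family of germs $\phi_x$. By
Lemma~\ref{loc}\,c) with $S=\pi^{-1}(x)$, condition (ii) holds exactly when
$\phi_x$ is a $\tau$-germ. This proves all three statements.
\end{proof}

\begin{thm}\label{stable}
The map $\rho\colon\varinjlim\Sub_N(P)\to\varinjlim\Rib_N(P)$ is a bijection.
\end{thm}

\begin{proof}
Let $F\colon W\to Q$ be a ribbon or a cobordism, with core $V$. Embed $V$ in
some $\R^L$, and let $r$ be a smooth retraction of a neighbourhood of the
interior of $V$ onto this interior. We shall construct a projection for
$F\times\id_{\R^L}$ after moving its core. Note that the strata of this
suspension are the products of the strata of $F$ with $\R^L$.

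\emph{Surjectivity.} Let $F$ be a ribbon. Move the core $V\times\{0\}$ of the
suspension by the linear isotopy to $\{(x,x):x\in V\}\subset W\times\R^L$,
carrying the framing along. This is move II. Identify the new core with $V$ and
put
\[
\pi'(q,z)=r(z).
\]
Condition (i) is clear. Condition (ii) holds because $\pi'$ is already a
submersion in the direction of $\R^L$. By Lemma~\ref{proj} the class of the
suspension is in the image of $\rho$.

\emph{Injectivity.} Let $F$ be a cobordism between two ribbons of the form
\eqref{rho}. Over its ends we have a projection $\pi$. Choose a smooth function
$\lambda$ of the cobordism coordinate, with values in $[0,1]$, such that
$\lambda=0$ near $0$ and $1$, and $1-\lambda$ is supported in the ends. Move the
core of the suspension linearly to
\[
\{(x,\lambda(F(x))\,x):x\in V\},
\]
again carrying the framing along. Nothing changes near the boundary. Put
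\[
\pi'(q,z)=r\bigl(\lambda(q)z+(1-\lambda(q)^2)\,\pi(q)\bigr),
\]
which near the boundary is to be read as $\pi'(q,z)=\pi(q)$.

On the image of the new core the argument of $r$ is
$\lambda^2x+(1-\lambda^2)x=x$, which gives (i). At the points where $\lambda>0$,
the map $\pi'$ is a submersion in the direction of $\R^L$. At those where
$\lambda=0$ we also have $z=0$, so $d\pi'=d\pi$. In both cases (ii) holds. By
Lemma~\ref{proj} the $L$-fold suspensions of the two Kazarian submanifolds are
cobordant.
\end{proof}

\part{The Kazarian conjecture}

\section{Formulation and proof}

\begin{thm}[Sz\H{u}cs]\label{main}
Let $\tau$ be a closed, finite or countable set of stable singularities of
codimension $k>0$.
\begin{enumerate}[\indent a)]
\item For every oriented manifold $P$ the monoid $\Cob_\tau(P)$ is a group, and
there is a natural isomorphism $\Cob_\tau(P)\cong[P^\bullet,\Gamma T\nu^k]$.
\item The classifying space $X_\tau$ exists, and it is homotopy equivalent to
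$\Gamma T\nu^k$.
\item {\rm(Kazarian's conjecture)} $X_\tau$ is rationally homotopy equivalent to
$\Gamma S^k(\Kaz_\tau^+)$.
\end{enumerate}
\end{thm}

\begin{proof}
a) We have natural bijections
\[
\Cob_\tau(P)\overset{(1)}{\cong}\varinjlim\Rib_N(P)
\overset{(2)}{\cong}\varinjlim\Sub_N(P)
\overset{(3)}{\cong}[P^\bullet,\Gamma T\nu^k].
\]
Here (1) is Theorem~\ref{desusp}, (2) is Theorem~\ref{stable}, and (3) is
Proposition~\ref{thom}. The first two preserve disjoint unions. The third takes
the union of submanifolds placed in disjoint half-spaces to the sum.

b) By a), the space $Y=\Gamma T\nu^k$ is a classifying space. The uniqueness is
formal. Let $X$ be another classifying space.

A finite complex $A$ is a homotopy retract of a closed oriented manifold $D$,
namely the double of a regular neighbourhood of $A$ in a Euclidean space. So
$[A^+,Y]$ and $[A^+,X]$ are the images of the idempotents that $D\to A\to D$
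induces on $[D^+,Y]$ and $[D^+,X]$. Hence the natural bijections between the
latter sets extend to all finite complexes.

Each $\Kaz_\tau(N)$ has the homotopy type of a countable complex, so $Y$ has
countable homotopy groups. We may therefore replace $Y$ by the union of an
increasing sequence of finite complexes. Their inclusions correspond to
compatible homotopy classes of maps into $X$. By homotopy extension these come
from one map $Y\to X$, which induces the given bijection for every finite
complex. Both spaces are $H$-spaces, and both are connected because
$\Cob_\tau(\mathrm{point})=0$. So this map is an isomorphism on homotopy groups,
and hence a homotopy equivalence.

c) The virtual bundle $\nu^k$ is oriented. By the Thom isomorphism, the $j$-th
rational homology group of each of the $(k-1)$-connected spectra $T\nu^k$ and
$S^\infty S^k(\Kaz_\tau^+)$ is $H_{j-k}(\Kaz_\tau;\Q)$. By Serre's theorem a
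connective spectrum is rationally the product of the Eilenberg--MacLane spectra
of its rational homology groups. Hence
\[
X_\tau\cong\Gamma T\nu^k
\cong_\Q\prod_jK\bigl(H_{j-k}(\Kaz_\tau;\Q),j\bigr)
\cong_\Q\Gamma S^k(\Kaz_\tau^+).\qedhere
\]
\end{proof}

\section{Consequences}

Taking $P=\R^{n+k}$ gives the following.

\begin{cor}
$\Cob_\tau(\R^{n+k})\cong\pi_{n+k}(T\nu^k)$, and
$\Cob_\tau(\R^{n+k})\otimes\Q\cong H_n(\Kaz_\tau;\Q)$.
\end{cor}

A filtration of $\tau$ by closed subsets filters $\Kaz_\tau$ and $T\nu^k$. The
Thom isomorphism identifies the two homology spectral sequences, up to a shift
by $k$. Thus a single filtered spectrum has the cobordism groups as its homotopy
groups and Kazarian's spectral sequence as its homology spectral sequence. This
is the other form of the conjecture stated in \cite{Sz}.

\begin{rema}
All our constructions commute with enlarging $\tau$. So for a closed subset
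$\tau'\subset\tau$ we get a fibration $X_{\tau'}\to X_\tau\to\Gamma C$, where
$C$ is the cofibre of the map between the two Thom spectra. If
$\tau\setminus\tau'$ is a single singularity $\eta$, then $C$ is the Thom
spectrum of $\xi\oplus\nu^k$ over the $\eta$-stratum of $\Kaz_\tau$, where $\xi$
is the normal bundle of this stratum. Kazarian's description of the stratum as
the classifying space of the symmetry group of $\eta$ (see \cite{K,Sz}) turns
this into the key fibration of \cite{Sz}, for which Terpai \cite{Te} gave another
proof. We do not reprove that description, and Theorem~\ref{main} does not
depend on it.
\end{rema}

\section{Final remarks}

\begin{enumerate}[\bf 1)]
\item In Theorems~\ref{desusp} and~\ref{stable} the assumption $k>0$ is used
only once: the walls in Lemma~\ref{stretch} must have smaller dimension than
$Y$. It cannot be dropped. For $k=0$ and maps without singularities the
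cobordism classes over a point do not form a group.
\item If all orientations are omitted and $BSO$ is replaced by $BO$, the same
argument proves the unoriented versions of parts a) and b) of
Theorem~\ref{main}.
\item For $\tau$ consisting of the regular germs alone we obtain Wells's theorem
on cobordisms of immersions, without using Smale--Hirsch theory.
\end{enumerate}

\end{document}
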